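\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\title{Frame-degenerate graphs and sharp supersaturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
\setlength{\parindent}{0pt}
\noindent
Jiang and Longbrake proved that if $H$ is a tree-degenerate graph whose parent sets have size at most $r$, then every $n$-vertex graph of edge density $p\ge Cn^{-1/r}$ contains $\Omega(n^{|H|}p^{e(H)})$ copies of $H$. More recently, Wang and Yang proved that $\ex(n,H)=O(n^{2-1/r})$ for a different family, the $r$-star-flip graphs, which for $r=2$ includes the Cartesian product of any two trees.

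We introduce a class of $r$-degenerate graphs that contains both families. We show that each member $H$ satisfies Sidorenko's inequality and has at least $(1-o(1))n^{|H|}p^{e(H)}$ labelled copies as soon as $np^r\to\infty$. The constant $1$ is best possible. As applications, we prove that every bipartite graph of treewidth at most $r$ has Tur\'an number $O(n^{2-1/r})$, and that the $k$-blowup of any cube-free median graph has Tur\'an number $O(n^{2-1/(2k)})$. The latter confirms the blowup conjecture of Grzesik, Janzer and Nagy for grids and for products of two trees.
\end{abstract}

\section{Introduction}

Let $H$ and $G$ be graphs, and let $n=|G|$ be the number of vertices of $G$. We write $t_H(G)$ for the proportion of the $n^{|H|}$ maps $V(H)\to V(G)$ that are homomorphisms, and $t^*_H(G)$ for the proportion that are injective homomorphisms. The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no copy of $H$.

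Three classical conjectures predict how these quantities behave when $H$ is bipartite. Sidorenko \cite{Sid} conjectured that $t_H(G)\ge t_{K_2}(G)^{e(H)}$ for all $G$. The supersaturation conjecture of Erd\H{o}s and Simonovits \cite{ES}, in one of its forms, asks for constants $c,C>0$ such that $t^*_H(G)\ge c\,t_{K_2}(G)^{e(H)}$ whenever $e(G)\ge C\ex(n,H)$. Erd\H{o}s \cite{Erdos} conjectured that $\ex(n,H)=O(n^{2-1/r})$ if $H$ is $r$-degenerate, that is, if every subgraph of $H$ has a vertex of degree at most $r$. In 2026, OpenAI announced counterexamples to the first and the third conjecture \cite{OAI-sid,OAI-deg}. The problem is now to find the graphs for which the predictions are correct.

F\"uredi \cite{Furedi} and Alon, Krivelevich and Sudakov \cite{AKS} proved Erd\H{o}s's bound when all degrees in one part of $H$ are at most $r$. Conlon, Fox and Sudakov \cite{CFS} proved Sidorenko's inequality when some vertex is adjacent to the whole opposite part. Jiang and Longbrake \cite{JL} placed both results in the following setting.

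\begin{definition}[Tree-degenerate graphs \cite{JL}]
A \emph{block representation} of $H$ consists of a partition of $V(H)$ into nonempty blocks $B_0,\dots,B_m$ and nonempty \emph{parent sets} $P(B_1),\dots,P(B_m)$ such that the edges of $H$ are exactly the pairs between $B_i$ and $P(B_i)$ for $1\le i\le m$. Here $P(B_1)=B_0$, and for $i\ge2$ we have $P(B_i)\subseteq B_{\gamma(i)}$ for some $1\le\gamma(i)<i$. The graph is \emph{tree-degenerate} if moreover $|P(B_i)|\ge|P(B_{\gamma(i)})|$ for all $i\ge2$.
\end{definition}

When all parent sets have size $r$, Grzesik, Janzer and Nagy \cite{GJN} had shown that $\ex(n,H)=O(n^{2-1/r})$. For a graph $F$ with at least one edge, put
\[p_F(G)=t_F(G)^{1/e(F)}.\]

\begin{theorem}[Jiang--Longbrake \cite{JL}]\label{thm:JL}
Let $H$ be tree-degenerate, with $s=|B_0|$ and $r=\max_i|P(B_i)|$. There are constants $c_1,c_2,c_3>0$ such that for every $n$-vertex graph $G$, writing $p=p_{K_{1,s}}(G)$, we have $t_H(G)\ge c_1p^{e(H)}$, and $t^*_H(G)\ge c_3p^{e(H)}$ if $np^r>c_2$.
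\end{theorem}

In the January 2022 version of \cite{JL}, the second assertion is stated with $K_{1,r}$ in place of $K_{1,s}$. The two forms agree when $s=r$. We show in Section~\ref{sec:conclusion} that for $s<r$ the form with $K_{1,r}$ can fail.

A second line of work began with the theorem of Brada\v{c}, Janzer, Sudakov and Tomon \cite{BJST} that grids have Tur\'an number $O(n^{3/2})$. Gao, Janzer, Liu and Xu \cite{GJLX} found a short proof that replaces the vertices of a path one at a time. Wang and Yang \cite{WY} then treated the following family, and so settled the conjecture from \cite{BJST} on Cartesian products of two trees.

\begin{definition}[Star-flip graphs \cite{WY}]
Let $r\ge 2$. Start with a tree and call all of its subtrees \emph{live}. A \emph{flip} chooses a vertex $c$ whose neighbourhood $S$ in some live tree satisfies $1\le|S|\le r$, and adds a new vertex $x$ adjacent exactly to $S$. For each live tree in which $c$ has neighbourhood $S$, the tree obtained by replacing $c$ with $x$ becomes live, as do its subtrees. The graphs obtained by sequences of flips are the \emph{$r$-star-flip graphs}.
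\end{definition}

\begin{theorem}[Wang--Yang \cite{WY}]\label{thm:WY}
If $H$ is an $r$-star-flip graph, then $\ex(n,H)=O(n^{2-1/r})$.
\end{theorem}

In this paper we prove a counting theorem, with the optimal constant, for a class that contains both families. Following Conlon and Lee \cite{CL}, call a graph $F$ with at least one edge \emph{dominating} if $p_{F'}(G)\le p_F(G)$ for every graph $G$ and every subgraph $F'$ of $F$ with at least one edge. In particular, this gives $p_F(G)\ge t_{K_2}(G)$. Hatami \cite{Hatami} proved that complete bipartite graphs, even cycles and hypercubes are dominating. For $K\subseteq V(H)$, let $e(K)$ be the number of edges of the induced subgraph $H[K]$, and let $d_K(v)$ be the number of neighbours of $v$ in $K$.

\begin{definition}[Frame-degenerate graphs]\label{def:frame}
Let $F$ be a dominating graph and let $r\ge\Delta(F)$ be an integer. We build a graph $H$ in steps, starting from $H=F$, and keep two lists from which nothing is ever removed.

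The first list consists of \emph{frames}. A frame is a set of vertices equipped with a family of its subsets, called its \emph{cells}. Initially the only frame is $V(F)$, and its cells are the edges of $F$. The second list consists of \emph{cores}, which are unordered pairs $\{A,B\}$ of nonempty sets with $A$ completely joined to $B$. Whenever a frame induces a complete bipartite graph, its two parts form a core. Two kinds of step are allowed.

\smallskip
\noindent\textbf{Reflection.} Choose a frame $W$ and a partition $W=X\cup U$ such that $d_W(u)\le r$ for all $u\in U$, and such that either $U$ is independent or each component of $H[X]$ is isomorphic to a subgraph of $F$. Add a new vertex $u'$ for each $u\in U$, and write $v'=v$ for $v\notin U$. Add the edge $u'w'$ for each edge $uw$ of $H[W]$ with $u\in U$. For an old frame $J$, let $J'$ be its image under $v\mapsto v'$, with the images of the cells of $J$ as cells. The following frames are added.
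\begin{itemize}
\item[(R1)] If $K\supseteq W$ is an old frame and every cell of $K$ that meets $U$ lies in $W$, then $J'$ is a frame for every old frame $J\subseteq K$. In particular, $W'$ is a frame.
\item[(R2)] If $X$ is independent and $K\supseteq X$ is an old frame, then $K\cup W'$ is a frame. Its cells are $X$, the cells of $K$ and the cells of $W'$.
\end{itemize}

\noindent\textbf{Growth.} Choose a core $\{A,B\}$ with $|B|\le r$, and add a new vertex $x$ adjacent exactly to $B$. For every old core of the form $\{A_1,B\}$, the pair $\{A_1+x,B\}$ and the pairs $\{A_1-a+x,B\}$ with $a\in A_1$ become cores.

\smallskip
A graph is \emph{$(F,r)$-frame-degenerate} if it can be built by finitely many such steps.
\end{definition}

Informally, frames and cores are the sets on which a random embedding will stay under control, and cells record the dependencies inside a frame. Reflecting an edge in one endpoint attaches a leaf. Reflecting a star in its leaves is a flip. Growth steps enlarge a complete bipartite graph or replace its vertices one at a time. Each vertex has at most $r$ neighbours at the end of the step that creates it, so $H$ is $r$-degenerate.

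\begin{theorem}[Main theorem]\label{thm:main}
Let $H$ be $(F,r)$-frame-degenerate. There are constants $C,\eta>0$ such that for every $n$-vertex graph $G$ with at least one edge, writing $p=p_F(G)$, we have
\[t_H(G)\ge p^{e(H)}\qquad\text{and}\qquad t^*_H(G)\ge\bigl(1-C(np^r)^{-\eta}\bigr)\,p^{e(H)}.\]
Both inequalities also hold with $p=t_{K_2}(G)$. In particular, $\ex(n,H)=O(n^{2-1/r})$.
\end{theorem}

Random graphs show that the leading constant $1$ cannot be increased. The threshold $n^{-1/r}$ cannot be lowered for the class as a whole, because the class contains $K_{r,t}$, and $\ex(n,K_{r,t})=\Theta(n^{2-1/r})$ for $t>(r-1)!$ \cite{ARS}. The first inequality overlaps substantially with known cases of Sidorenko's conjecture, notably those of Szegedy \cite{Szegedy}. Our main contribution is the second.

The first corollary strengthens Theorem~\ref{thm:JL}.

\begin{corollary}\label{cor:blocks}
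Suppose that $H$ has a block representation in which $|P(B_i)|\ge|P(B_{\gamma(\gamma(i))})|$ whenever $i\ge 2$ and $\gamma(i)\ge2$. Let $s=|B_0|$ and $r=\max_i|P(B_i)|$. Then $H$ is $(K_{1,s},r)$-frame-degenerate, so Theorem~\ref{thm:main} applies to it with $p=p_{K_{1,s}}(G)$.
\end{corollary}

Every tree-degenerate graph satisfies this hypothesis. Thus the constant $c_3$ in Theorem~\ref{thm:JL} may be taken arbitrarily close to $1$. Also, the sizes of the parent sets need only be monotone on each side of the bipartition separately, so a branch with sizes $1,5,2,6,3$ is now allowed.

Since Tur\'an bounds pass to subgraphs, we also obtain Erd\H{o}s's bound with treewidth in place of degeneracy.

\begin{corollary}\label{cor:tw}
If $H$ is a bipartite graph of treewidth at most $r$, then $\ex(n,H)=O(n^{2-1/r})$. The same bound holds if $H$ has a tree decomposition in which every bag meets one of the two parts of $H$ in at most $r$ vertices, and any two adjacent bags share at most $r$ vertices from each part.
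\end{corollary}

The graphs $K_{r,t}$ show that this is tight for every $r$.

The \emph{$k$-blowup} $M^{(k)}$ of a graph $M$ is obtained by replacing each vertex with $k$ independent copies and each edge with a $K_{k,k}$. Grzesik, Janzer and Nagy \cite{GJN} conjectured that $\ex(n,M)=O(n^{2-\alpha})$ implies $\ex(n,M^{(k)})=O(n^{2-\alpha/k})$, and proved this for trees. A connected graph is \emph{median} if for any three vertices there is a unique vertex that lies on a shortest path between each two of them. It is \emph{cube-free} if it does not contain the $3$-cube. Examples of cube-free median graphs are the Cartesian products of two trees and the squaregraphs, that is, the connected plane graphs whose inner faces are $4$-cycles and whose inner vertices have degree at least $4$ (see \cite{BCE}).

\begin{corollary}\label{cor:blowup}
Let $M$ be a graph with at least one edge. Suppose that $M$ is an $r$-star-flip graph, or that $r=2$ and $M$ is a cube-free median graph. Then $M^{(k)}$ is $(K_{k,k},kr)$-frame-degenerate for every $k\ge1$. In particular, $\ex(n,M^{(k)})=O(n^{2-1/(kr)})$.
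\end{corollary}

For $k=1$ this upgrades Theorem~\ref{thm:WY} from one copy to an asymptotically optimal number of copies. If $r=2$ and $M$ contains a $4$-cycle, then $\ex(n,M)=\Theta(n^{3/2})$, so both the supersaturation conjecture and the blowup conjecture hold for $M$. This covers every product of two trees that each have an edge. For the $t\times t$ grid, the exponent $2-1/(2k)$ matches the probabilistic lower bound in the limit $t\to\infty$. We show in Section~\ref{sec:conclusion} that the $2$-blowup of a large grid is not a subgraph of any graph to which Theorem~\ref{thm:JL} or Theorem~\ref{thm:WY} applies with $r=4$.

We prove Theorem~\ref{thm:main} by constructing a random homomorphism step by step, and several ingredients are borrowed. Conditionally independent copies are the basis of the entropy approach to Sidorenko's conjecture \cite{LS,Szegedy,CKLL}. Our reflection step and rule (R2) are modelled on Szegedy's reflection complexes \cite{Szegedy}. Rule (R1) extends the update rule and the resampling of Wang and Yang \cite{WY}. Starting from a uniformly random $K_{r,r}$ is an idea of Grzesik, Janzer and Nagy \cite{GJN}, and the use of domination to control non-injective homomorphisms is due to Conlon and Lee \cite{CL}. Related results on supersaturation under gluing were obtained by Jin, Longbrake and Yepremyan \cite{JLY}.

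We add two invariants. In a frame, each vertex is well spread even when all the other vertices are given. On a core, the joint distribution is well spread, and this takes the place of the nested dependent random choice of \cite{JL}. We express both through moments rather than entropy, which lets us discard the non-injective maps at the cost of a factor $1-o(1)$.

Section~\ref{sec:lemmas} contains the probabilistic inequalities. Section~\ref{sec:frame} constructs the random homomorphism, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. The corollaries are proved in Section~\ref{sec:cor}, and Section~\ref{sec:conclusion} contains some remarks and questions.

\section{Preliminary lemmas}\label{sec:lemmas}

Throughout, $G$ has $n$ vertices and all probability spaces are finite. For positive random variables $Y,Z$, possibly constant, and a real $c>0$, we write
\[Y\preceq_c Z\qquad\text{if}\qquad \E\bigl[(Y/Z)^{1/c}\bigr]\le1.\]

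\begin{lemma}\label{lem:holder}
If $Y_1\preceq_{c_1}Z_1$ and $Y_2\preceq_{c_2}Z_2$, then $Y_1Y_2\preceq_{c_1+c_2}Z_1Z_2$. If $Y\preceq_cZ$, then $Y\preceq_{c'}Z$ for all $c'\ge c$, and $Y^a\preceq_{ac}Z^a$ for all $a>0$.
\end{lemma}

\begin{proof}
The first assertion is H\"older's inequality with exponents $(c_1+c_2)/c_1$ and $(c_1+c_2)/c_2$. The second follows from it because $1\preceq_{c'-c}1$ for $c'>c$. The third is immediate from the definition.
\end{proof}

We write $Y\preceq Z$ if $Y\preceq_cZ$ for some $c$ that may depend on the construction of $H$ but not on $G$. The relation depends only on the distribution of $Y/Z$. By Lemma~\ref{lem:holder}, such relations can be multiplied, rearranged, chained and raised to fixed positive powers like ordinary inequalities.

Let $f$ be a random map from a finite set $V$ to $V(G)$. For $S\subseteq V$, let $\mu_S$ be the law of $f|_S$. For disjoint $U,X\subseteq V$, define the positive random variables
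\[\rho(S)=n^{|S|}\mu_S(f|_S)\qquad\text{and}\qquad\rho(U\mid X)=\frac{\rho(U\cup X)}{\rho(X)}.\]
Thus $\rho(\emptyset)=1$, and $\rho(U\mid X)$ is $n^{|U|}$ times the conditional probability of the observed value of $f|_U$, given $f|_X$. The next lemma gives moment forms of two standard entropy inequalities.

\begin{lemma}\label{lem:shannon}
\begin{itemize}
\item[\rm(a)] For all $S,T\subseteq V$ we have $\rho(S)\rho(T)\preceq_1\rho(S\cup T)\rho(S\cap T)$.
\item[\rm(b)] Let $U,X\subseteq V$ be disjoint, and let $\sigma>0$ be a function of $f|_X$. If, given $f|_X$, the map $f|_U$ takes at most $\sigma n^{|U|}$ values, then $1/\sigma\preceq_1\rho(U\mid X)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the powers of $n$ cancel, so the expectation of the ratio is
\[\sum_{g}\frac{\mu_S(g|_S)\,\mu_T(g|_T)}{\mu_{S\cap T}(g|_{S\cap T})},\]
where $g$ runs over the support of $\mu_{S\cup T}$. The terms with $g|_{S\cap T}=g_0$ sum to at most $\mu_{S\cap T}(g_0)$, so the total is at most $1$. In (b), given $f|_X$, each possible value of $f|_U$ contributes $1/(\sigma n^{|U|})$ to the conditional expectation of $1/(\sigma\rho(U\mid X))$.
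\end{proof}

Taking $\sigma=1$ in (b), and $S=U\cup X$ and $T=Y$ in (a), we get
\begin{equation}\label{eq:mono}
1\preceq\rho(U\mid X)\preceq\rho(U\mid Y)\qquad\text{whenever }X\subseteq Y\text{ and }U\cap Y=\emptyset.
\end{equation}

The last lemma turns a bound on $\rho$ into a count. We will use it both to count copies and to bound the probability of a collision.

\begin{lemma}\label{lem:event}
Suppose that $\rho(U\mid X)\preceq_cq$ for a constant $q$. Let $\cE$ be an event determined by $f|_{U\cup X}$, and let $\sigma\ge0$ be a constant. If for each value of $f|_X$ there are at most $\sigma n^{|U|}$ values of $f|_U$ for which $\cE$ holds, then $\Prob(\cE)^{c+1}\le q\sigma$.
\end{lemma}

\begin{proof}
Put $Y=\rho(U\mid X)$. As in the proof of Lemma~\ref{lem:shannon}(b), we have $\E[\mathbf 1_\cE/Y]\le\sigma$. By H\"older's inequality,
\[\Prob(\cE)=\E\Bigl[(Y/q)^{\frac1{c+1}}\,(q\mathbf 1_\cE/Y)^{\frac1{c+1}}\Bigr]\le\E\bigl[(Y/q)^{1/c}\bigr]^{\frac c{c+1}}\,\E\bigl[q\mathbf 1_\cE/Y\bigr]^{\frac1{c+1}}\le(q\sigma)^{\frac1{c+1}}.\qedhere\]
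\end{proof}

\section{The frame lemma}\label{sec:frame}

Fix a construction of $H$ as in Definition~\ref{def:frame}. Every new edge contains a new vertex, so the graph induced on an existing set never changes. We need three further observations about a reflection step.

\begin{itemize}
\item In (R1), the map $v\mapsto v'$ is an isomorphism from $H[K]$ to $H[K']$.
\item In (R2), we have $K\cap W'=X$, and the edge set of $H[K\cup W']$ is the disjoint union of the edge sets of $H[K]$ and $H[W']$.
\item Every edge induced by a frame lies in one of its cells.
\end{itemize}

These follow together by induction on the steps. By the third statement for $K$, every edge of $H[K]$ that meets $U$ lies in $W$, which gives the first. The second holds because $X$ is independent and $U'$ has no neighbours outside $W'$. The first two then give the third for the new frames.

For $v\in V(H)$, let $V_v$ be the set of vertices present at the end of the step that creates $v$. For $v\in V(F)$ we put $V_v=V(F)$.

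\begin{lemma}[Frame lemma]\label{lem:frame}
Let $H$ be $(F,r)$-frame-degenerate, let $G$ have at least one edge, and put $p=p_F(G)$. There is a random homomorphism $f:H\to G$ with the following properties.
\begin{itemize}
\item[\rm(F1)] For every frame $K$, the law $\mu_K$ is a product of nonnegative functions, each depending only on the restriction of the map to one cell of $K$.
\item[\rm(F2)] For every frame $K$, we have $\rho(K)\preceq p^{-e(K)}$.
\item[\rm(F3)] For every frame $K$ and every $v\in K$, we have $\rho(v\mid K-v)\preceq p^{-d_K(v)}$.
\item[\rm(C)] For every core $\{A,B\}$, we have $\rho(A\cup B)\preceq p^{-|A||B|}$.
\item[\rm(H1)] We have $\rho(V(H))\preceq p^{-e(H)}$.
\item[\rm(H2)] For every $v\in V(H)$, we have $\rho(v\mid V_v-v)\preceq p^{-r}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $0<p\le1$. We use induction on the number of steps. Extending $f$ to new vertices does not change its law on old ones, so only the new assertions need checking. For a core that comes from a frame, (C) is the same as (F2). The number of relations we combine depends only on the construction, so the constants implicit in $\preceq$ do not depend on $G$.

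\medskip
\noindent\textbf{The initial graph.} Let $f$ be a uniformly random homomorphism from $F$ to $G$. Then (F1) holds, and $\rho(V(F))=1/t_F(G)=p^{-e(F)}$, which gives (F2) and (H1). Let $v\in V(F)$. Since $F$ is dominating, $t_{F-v}(G)\le p^{e(F-v)}$. So Lemma~\ref{lem:shannon}(b), with nothing conditioned on, gives $p^{-e(F-v)}\preceq\rho(V(F)-v)$. Dividing, we obtain (F3). Since $\Delta(F)\le r$, (H2) follows.

\medskip
\noindent\textbf{Reflection.} Let $V_0$ be the old vertex set. Given $f|_{V_0}$, draw $(f(u'))_{u\in U}$ from the conditional law of $(f(u))_{u\in U}$ given $f|_X$. Then $f|_{W'}$ has the same law as $f|_W$, so $f$ is still a homomorphism. By conditional independence,
\begin{equation}\label{eq:indep}
\rho(S\cup T)=\rho(S)\,\rho(T\mid X)\qquad\text{whenever }X\subseteq S\subseteq V_0\text{ and }T\subseteq U'.
\end{equation}

Let $J\subseteq K$ be as in (R1). By (F1) and the condition on the cells of $K$, we can write $\mu_K(g)=\alpha(g|_W)\,\beta(g|_{K\setminus U})$. Hence the conditional law of $f|_U$ given $f|_{K\setminus U}$ depends only on $f|_X$. It therefore equals the conditional law of $f|_U$ given $f|_X$, which is the law used to draw $f|_{U'}$. So $f|_{K'}$ has the same law as $f|_K$, and $f|_{J'}$ has the same law as $f|_J$. Since $v\mapsto v'$ is an isomorphism from $H[J]$ to $H[J']$, the frame $J'$ inherits (F1)--(F3) from $J$. In particular they hold for $W'$.

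Now let $K$ be as in (R2), and put $L=K\cup W'$. We have $\mu_L=\mu_K\mu_{W'}/\mu_X$, where $1/\mu_X$ is read as $0$ outside the support of $\mu_X$. This gives (F1). By \eqref{eq:mono},
\[\rho(L)=\frac{\rho(K)\rho(W')}{\rho(X)}\preceq p^{-e(K)-e(W')}=p^{-e(L)},\]
which is (F2). For (F3) there are three cases. If $v\in K\setminus X$, then $\rho(v\mid L-v)=\rho(v\mid K-v)$ by \eqref{eq:indep}, and $d_L(v)=d_K(v)$. If $v\in U'$, then in the same way $\rho(v\mid L-v)=\rho(v\mid W'-v)$ and $d_L(v)=d_{W'}(v)$. If $v\in X$, then Lemma~\ref{lem:shannon}(a) gives
\[\rho(K-v)\,\rho(W'-v)\preceq\rho(L-v)\,\rho(X-v).\]
Therefore, using \eqref{eq:mono} once more,
\[\rho(v\mid L-v)=\frac{\rho(K)\rho(W')}{\rho(X)\rho(L-v)}\preceq\frac{\rho(v\mid K-v)\,\rho(v\mid W'-v)}{\rho(v\mid X-v)}\preceq p^{-d_K(v)-d_{W'}(v)}=p^{-d_L(v)}.\]

The step adds $e(W)-e(X)$ edges. By \eqref{eq:indep}, it multiplies $\rho(V_0)$ by $\rho(U'\mid X)$, which has the same distribution as $\rho(U\mid X)$. So for (H1) it is enough to show that
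\begin{equation}\label{eq:cost}
\rho(U\mid X)\preceq p^{-(e(W)-e(X))}.
\end{equation}
If $U=\{u_1,\dots,u_m\}$ is independent, then \eqref{eq:mono} and (F3) give
\[\rho(U\mid X)=\prod_{i=1}^m\rho\bigl(u_i\mid X\cup\{u_1,\dots,u_{i-1}\}\bigr)\preceq\prod_{i=1}^m\rho(u_i\mid W-u_i)\preceq p^{-\sum_id_W(u_i)},\]
which is \eqref{eq:cost}. Otherwise, each component of $H[X]$ is a subgraph of the dominating graph $F$, so $t_{H[X]}(G)\le p^{e(X)}$. Lemma~\ref{lem:shannon}(b) then gives $p^{-e(X)}\preceq\rho(X)$, and \eqref{eq:cost} follows from (F2) for $W$.

Finally, let $v\in U'$. By \eqref{eq:indep} and (F3) for $W'$,
\[\rho(v\mid V_v-v)=\rho(v\mid W'-v)\preceq p^{-d_{W'}(v)}\le p^{-r},\]
which is (H2).

\medskip
\noindent\textbf{Growth.} Let $V_0$ be the old vertex set. Let $N$ be the set of common neighbours of $f(B)$ in $G$, and put $\nu=|N|/n$. The set $N$ contains $f(A)$, so it is nonempty. Given $f|_{V_0}$, choose $f(x)$ uniformly from $N$. Then $f$ is still a homomorphism, and
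\begin{equation}\label{eq:grow}
\rho(S+x)=\rho(S)/\nu\qquad\text{whenever }B\subseteq S\subseteq V_0.
\end{equation}
Given $f|_B$, the map $f|_A$ takes at most $(\nu n)^{|A|}$ values. By Lemma~\ref{lem:shannon}(b), \eqref{eq:mono} and (C),
\[\nu^{-|A|}\preceq\rho(A\mid B)\preceq\rho(A\cup B)\preceq p^{-|A||B|}.\]
Hence $1/\nu\preceq p^{-|B|}$. As the step adds $|B|\le r$ edges, this and \eqref{eq:grow} give (H1) and (H2). They also give (C) for each new core $\{A_1+x,B\}$.

It remains to treat $\{A_1-a+x,B\}$. Put $S=(A_1-a)\cup B$. Since $f(a)\in N$, Lemma~\ref{lem:shannon}(b) gives $1/\nu\preceq\rho(a\mid S)$. So
\[\rho(S+x)=\rho(S)/\nu\preceq\rho(S)\,\rho(a\mid S)=\rho(A_1\cup B)\preceq p^{-|A_1||B|}.\]
This is (C), and the induction is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=|H|$ and $p=p_F(G)$, and let $f$ be given by Lemma~\ref{lem:frame}. Fix $c>0$, independent of $G$, such that (H1) and (H2) hold with $\preceq_c$. Put $\eta=1/(c+1)$.

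Apply Lemma~\ref{lem:event} with $U=V(H)$, $X=\emptyset$ and $q=p^{-e(H)}$. Taking $\cE$ to be the event that $f$ is a homomorphism, which has probability $1$, we get $t_H(G)\ge p^{e(H)}$. Taking $\cE$ to be the event that $f$ is an injective homomorphism, we get
\begin{equation}\label{eq:inj}
t^*_H(G)\ge\Prob(f\text{ is injective})^{c+1}\,p^{e(H)}.
\end{equation}

For $v\in V(H)$, let $\cE_v$ be the event that $f(v)\in f(V_v-v)$. By (H2) and Lemma~\ref{lem:event}, applied with $U=\{v\}$, $X=V_v-v$, $q=p^{-r}$ and $\sigma=h/n$, we have
\[\Prob(\cE_v)\le\Bigl(\frac h{np^r}\Bigr)^{\eta}.\]
For any two vertices $v,w$, either $w\in V_v$ or $v\in V_w$. So if $f$ is not injective, then some $\cE_v$ occurs. By the union bound and Bernoulli's inequality,
\[\Prob(f\text{ is injective})^{c+1}\ge1-(c+1)h^{1+\eta}(np^r)^{-\eta}.\]
With \eqref{eq:inj}, this proves the second inequality for $C=(c+1)h^{1+\eta}$.

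Both lower bounds are increasing in $p$ wherever they are positive, and $t_{K_2}(G)\le p_F(G)$. Hence they also hold for $p=t_{K_2}(G)=2e(G)/n^2$. For this $p$, the second bound is positive once $e(G)>\frac12C^{1/(\eta r)}n^{2-1/r}$. Thus $\ex(n,H)=O(n^{2-1/r})$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

The first two corollaries use only growth steps.

\begin{lemma}\label{lem:block}
Let $\{A,B\}$ be a core, and let $Z$ be a set of vertices that are subsequently joined to $B$ by growth steps. Then $\{T,B\}$ is a core for every $T\subseteq A\cup Z$ with $|T|\ge|A|$.
\end{lemma}

\begin{proof}
We use induction on $|Z|$, the case $Z=\emptyset$ being trivial. Let $x$ be the last vertex of $Z$. We may assume that $x\in T$. If $|T|>|A|$, then $\{T-x,B\}$ was a core before $x$ was added. If $|T|=|A|$, choose $a\in A\setminus T$. Then $\{T-x+a,B\}$ was a core before $x$ was added. In either case the growth step makes $\{T,B\}$ a core.
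\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
Choose $y\in B_1$ and start from the star on $B_0+y$. Add the rest of $B_1$ by growth steps from the core $\{\{y\},B_0\}$. We then add $B_2,\dots,B_m$ in order by growth steps. To justify this, we show by induction that $\{P(B_{\gamma(i)}),P(B_i)\}$ is a core when $B_i$ is reached.

Put $j=\gamma(i)$. If $j=1$, apply Lemma~\ref{lem:block} with $A=\{y\}$ and $B=B_0$. If $j\ge2$, then $\{P(B_{\gamma(j)}),P(B_j)\}$ was a core when $B_j$ was reached. Moreover, $P(B_i)\subseteq B_j$ and $|P(B_i)|\ge|P(B_{\gamma(j)})|$. So Lemma~\ref{lem:block} shows that $\{P(B_i),P(B_j)\}$ is a core.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
A graph of treewidth at most $r$ has a tree decomposition whose bags have size at most $r+1$ and in which no bag contains an adjacent bag. Such a decomposition satisfies the more general hypothesis, so it suffices to treat that case. Let $L$ and $R$ be the parts of $H$. We build a $(K_{r,r},r)$-frame-degenerate graph containing $H$, starting from a $K_{r,r}$ on auxiliary vertices.

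Root the decomposition and process each bag after its parent. When a bag $Z$ is reached, the vertices of $Z$ that are already present form the set $S$ that $Z$ shares with its parent, with $S=\emptyset$ at the root. We maintain that there is then a core $\{A,B\}$ with $|A|=|B|=r$, $S\cap L\subseteq A$ and $S\cap R\subseteq B$. At the root we use the initial $K_{r,r}$.

By symmetry, assume that $|Z\cap L|\le r$. Join the vertices of $(Z\setminus S)\cap L$ to $B$ by growth steps. Choose an $r$-set $A^*$ with $Z\cap L\subseteq A^*\subseteq A\cup(Z\cap L)$. By Lemma~\ref{lem:block}, $\{A^*,B\}$ is a core. Now join the vertices of $(Z\setminus S)\cap R$ to $A^*$ by growth steps. At this point $Z\cap L$ is completely joined to $Z\cap R$, so all edges of $H[Z]$ are present.

For each child $Z_1$ of $Z$, choose an $r$-set $B^*$ with $Z\cap Z_1\cap R\subseteq B^*\subseteq B\cup(Z\cap R)$. By Lemma~\ref{lem:block}, $\{A^*,B^*\}$ is a core, and it serves for $Z_1$. Every edge of $H$ lies in a bag, so the final graph contains $H$, and Theorem~\ref{thm:main} applies.
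\end{proof}

For Corollary~\ref{cor:blowup} we first take $F=K_2$. Call an induced tree with at least one edge \emph{good} if each of its subtrees with at least one edge is a frame whose cells are edges or single vertices. The initial edge is good, and subtrees of good trees are good if they have an edge.

\begin{lemma}\label{lem:tree}
\begin{itemize}
\item[\rm(a)] Let $x$ be a vertex of a good tree. There is a reflection that adds one vertex $z$, adjacent exactly to $x$, after which $T+z$ is good for every old good tree $T$ containing $x$.
\item[\rm(b)] Let $c$ have neighbourhood $S$ in some good tree, where $|S|\le r$. There is a reflection that adds one vertex $z$, adjacent exactly to $S$, after which $T-c+z$ is good for every old good tree $T$ in which $c$ has neighbourhood $S$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take an edge $xy$ of the good tree and reflect with $W=\{x,y\}$ and $U=\{y\}$. A subtree of $T+z$ that has an edge and contains $z$ is either $W'$ or of the form $K\cup W'$ for a good subtree $K\ni x$ of $T$. So (R1) and (R2) apply. For (b), reflect with $W=S+c$ and $U=\{c\}$. Every cell of $T$ that contains $c$ lies in $W$, so (R1) applies with $K=T$.
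\end{proof}

For median graphs we adapt the argument of Wang and Yang \cite{WY} for products of trees. The \emph{interval} $I(o,w)$ is the set of vertices on shortest paths from $o$ to $w$. We use the known fact that every interval of a cube-free median graph embeds isometrically in $\mathbb Z^2$ with the $\ell_1$ metric. It is proved in \cite{BCGNW} for $2$-dimensional CAT(0) cube complexes, whose graphs are exactly the cube-free median graphs \cite{Chepoi}. For a product of two trees it is obvious, since each interval is a product of two paths.

\begin{lemma}\label{lem:median}
Every cube-free median graph $M$ with at least one edge is $(K_2,2)$-frame-degenerate.
\end{lemma}

\begin{proof}
Fix a vertex $o$, and order the vertices by their distance from $o$. Median graphs are bipartite, so the earlier neighbours of a vertex are those closer to $o$. Call them its \emph{parents}.

For each $w$, fix an isometric embedding $\phi_w:I(o,w)\to\mathbb Z^2$ such that $\phi_w(o)=0$ and $\phi_w(w)$ has nonnegative coordinates. All points of the image then have nonnegative coordinates. The parents of any $v\in I(o,w)$ lie in $I(o,w)$, and each is mapped to $\phi_w(v)-e_1$ or $\phi_w(v)-e_2$, where $e_1,e_2$ are the unit vectors. So $v$ has at most two parents. If it has two, say $x$ and $y$, then the median $g$ of $o,x,y$ is a common parent of $x$ and $y$, and hence $\phi_w(g)=\phi_w(v)-e_1-e_2$.

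A \emph{staircase} is a path with at least one edge that lies in some $I(o,w)$ and can be traversed so that each step changes $\phi_w$ by $e_1$ or by $-e_2$. Staircases are shortest paths, so they are induced. Every edge is a staircase. We start from the edge on the first two vertices and add the remaining vertices in order. We maintain that every staircase on the vertices present is a good tree. Let $v$ be the next vertex.

Suppose that $v$ has one parent $x$. Then $x$ lies in an existing edge, and we add $v$ by Lemma~\ref{lem:tree}(a). A new staircase is either the edge $xv$ or an old staircase ending at $x$ followed by $v$. In both cases it is good.

Suppose that $v$ has two parents $x,y$, with $g$ as above. The path $xgy$ is a staircase in $I(o,v)$, so we can add $v$ by Lemma~\ref{lem:tree}(b) with $c=g$. Let $T$ be a new staircase, lying in $I(o,w)$. The neighbours of $v$ in $T$ are parents of $v$. So a step entering $v$ is $e_1$, and a step leaving $v$ is $-e_2$. If $v$ is an end of $T$, appending the other parent of $v$ gives a longer staircase, so we may assume that $v$ is an inner vertex of $T$. Replacing $v$ with $g$ interchanges the two steps at $v$. This gives an old staircase in which $g$ has neighbourhood $\{x,y\}$. By Lemma~\ref{lem:tree}(b), $T$ is good.
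\end{proof}

\begin{lemma}\label{lem:blowup}
If $H$ is $(K_{a,b},r)$-frame-degenerate, then $H^{(k)}$ is $(K_{ka,kb},kr)$-frame-degenerate.
\end{lemma}

\begin{proof}
For $S\subseteq V(H)$, let $S^{(k)}$ be the set of all copies of vertices of $S$. We imitate the construction of $H$ and maintain two properties. First, for each frame $K$ there is a frame on $K^{(k)}$, each of whose cells lies in the blowup of a cell of $K$. Second, for each core $\{A,B\}$, the pair $\{A^{(k)},B^{(k)}\}$ is a core. Both hold initially. For cores that come from frames, the second property follows from the first.

A reflection with $W=X\cup U$ is imitated by the reflection with $W^{(k)}=X^{(k)}\cup U^{(k)}$. This is allowed, because blowing up multiplies degrees by $k$, preserves independence, and turns subgraphs of $K_{a,b}$ into subgraphs of $K_{ka,kb}$. If every cell of $K$ that meets $U$ lies in $W$, then every cell of $K^{(k)}$ that meets $U^{(k)}$ lies in $W^{(k)}$. So (R1) and (R2) produce the required frames.

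A growth step that joins $x$ to $B$ is imitated by $k$ growth steps that join the copies of $x$ to $B^{(k)}$. Lemma~\ref{lem:block}, applied to each core $\{A_1^{(k)},B^{(k)}\}$, produces the required cores.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
If $M$ is an $r$-star-flip graph, build its initial tree by Lemma~\ref{lem:tree}(a) and perform its flips by Lemma~\ref{lem:tree}(b). By induction, every live tree with an edge is good, so each flip is allowed. Thus $M$ is $(K_2,r)$-frame-degenerate. If $M$ is a cube-free median graph, the same holds with $r=2$ by Lemma~\ref{lem:median}. Now apply Lemma~\ref{lem:blowup} and Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Corollary~\ref{cor:blowup} gives the bound $O(n^{7/4})$ for the $2$-blowup of a grid. We check that this does not follow from Theorem~\ref{thm:JL} or Theorem~\ref{thm:WY} by passing to a subgraph.

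\begin{proposition}
Let $Q$ be a sufficiently large square grid. Then $Q^{(2)}$ is not a subgraph of a $4$-star-flip graph, nor of a graph with a block representation whose parent sets have size at most $4$.
\end{proposition}

\begin{proof}
Order the vertices of a $4$-star-flip graph by their time of creation, ordering the initial tree so that each of its vertices has at most one earlier neighbour. We claim that if $acb$ is a live path and $a$ precedes $b$, then at most one common neighbour of $a$ and $b$ precedes $b$. This is clear if $b$ is in the initial tree, so assume that it is not. If $c$ comes after $b$, then $c$ arose by flipping an earlier vertex $c_0$ with $ac_0b$ live, and we use induction on the position of $c$. If $c$ precedes $b$, the path became live when $b$ was created. So it lies in a live tree that contains all earlier neighbours of $b$. Live trees are induced subgraphs, so $a$ is adjacent to only one of these neighbours. This proves the claim.

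Suppose that this graph contains $Q^{(2)}$. Take adjacent vertices $u,v$ of degree $4$ in $Q$, and label their copies $u_1,u_2,v_1,v_2$ so that $v_2$ is the last of the four. At most four neighbours of $v_2$ precede it, so some common neighbour $z$ of $v_1$ and $v_2$ comes later. Then $z$ was created by a flip, and $v_1zv_2$ is live. But $u_1$ and $u_2$ both precede $v_2$, which contradicts the claim.

Now suppose that $Q^{(2)}$ lies in a graph with a block representation as in the statement. For $i\ge1$, let $D_i$ be the union of $B_i$ and all its descendant blocks. Then $P(B_i)$ separates $D_i$ from the remaining vertices. Deleting at most four vertices from $Q^{(2)}$ leaves a giant component that contains all other vertices, except possibly the copies of one corner of $Q$. Choose $i$ as large as possible such that the giant component of $Q^{(2)}-P(B_i)$ lies in $D_i$; the index $i=1$ has this property. At most six vertices of $Q^{(2)}$ lie outside $D_i$. If $\gamma(j)=i$, then by maximality the only vertices of $Q^{(2)}$ in $D_j$ are copies of corners. So all but at most $14$ vertices of $Q^{(2)}$ lie in the independent set $B_i$, which is impossible.
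\end{proof}

Next we explain the form in which we quoted Theorem~\ref{thm:JL}. Let $H$ be $K_{3,3}$, on the parts $\{x_1,x_2,x_3\}$ and $\{y_1,y_2,y_3\}$, together with a pendant path $y_1z_1z_2$. The blocks $\{x_1\}$, $\{y_1,y_2,y_3\}$, $\{x_2,x_3\}$, $\{z_1\}$, $\{z_2\}$ show that $H$ is tree-degenerate with $s=1$ and $r=3$. It has $11$ edges and four vertices in each part. Fix a large constant $D$. Let $G$ be the disjoint union of $K_{D,m}$ and a $K_{3,3}$-free graph with $m\ge D$ vertices and $\Omega(m^{5/3})$ edges \cite{Brown}. Then $n\,p_{K_{1,3}}(G)^3\ge D/27$. However, every copy of $H$ lies in $K_{D,m}$, so $t^*_H(G)=O(n^{-4})$, while $t_{K_2}(G)^{11}=\Omega(n^{-11/3})$. Thus a hypothesis on $p_{K_{1,r}}(G)$ alone does not give supersaturation when $s<r$.

Our corollaries start only from complete bipartite graphs, but other choices of $F$ are useful too. For example, start from an even cycle and repeatedly reflect the latest copy in its newer colour class. This gives the quadrangulated cylinders whose Tur\'an number was shown to be $\Theta(n^{3/2})$ in \cite{GJLX}, and Theorem~\ref{thm:main} counts their copies.

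We end with two questions that our method leaves open. First, can the monotonicity condition in Corollary~\ref{cor:blocks} be removed altogether? The difficulty is that the invariant (C) need not survive when a core shrinks. Second, suppose that the vertices of a bipartite graph $H$ can be ordered so that each vertex has at most $r$ earlier neighbours, and so that these have an earlier common neighbour whenever there are at least two of them. Is it true that $\ex(n,H)=O(n^{2-1/r})$?

\end{document}
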